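\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[One-factorizations and triple systems]{One-factorizations and
  triple systems modulo powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{One-factorization, Steiner triple system, defining set,
  $p$-adic estimate, singular locus}
\subjclass{Primary 05C70, 05B07, 05A15, 11B50}
\begin{abstract}
We show that the number of one-factorizations of any $r$-regular graph
is divisible by $2^{r^2/16-O(r)}$, and prove a similar result for
triangle decompositions.  It follows that a defining set of a Steiner
triple system contains asymptotically at least a quarter of its
blocks, which is best possible.  Both results come from a $p$-adic
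estimate for the powers of a form in terms of its singular locus.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite simple graph.  We denote by $F(G)$ the number of
one-factorizations of $G$, that is, of partitions of its edge set into
perfect matchings, and by $T(G)$ the number of partitions of its edge
set into triangles.  Thus $T(K_v)$ is the number of Steiner triple
systems on a given set of $v$ points.  For a prime $p$, let $\ord_p$
be the $p$-adic valuation, with $\ord_p0=\infty$.  The known
enumerations (see \cite{DGM,KO1,KO2}) give
\begin{equation}\label{data}
\begin{aligned}
\ord_2F(K_n)&=5,\ 9,\ 16,\ 25 &&\text{for $n=8,10,12,14$,}\\
\ord_2T(K_v)&=1,\ 3,\ 9,\ 11,\ 25 &&\text{for $v=7,9,13,15,19$.}
\end{aligned}
\end{equation}
The sizes of the orbits under permutations of the vertices cannot
explain these values, since $\ord_2n!<n$.  To our knowledge, no
superlinear lower bound has been proved for either valuation.

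In this article, we prove that both valuations grow at least
quadratically.  Symmetry of the graph plays no role in the result.
\begin{theorem}\label{A}
Let $G$ be $r$-regular, $r\geq1$, and put $m=\lfloor r/2\rfloor$.
Suppose $t$ edges of $G$ have been assigned colors from
$\{1,\ldots,r\}$, and let $E$ be the number of extensions of this
assignment to a proper edge coloring with these $r$ colors.  Then
\[ \ord_2E\geq\frac12\biggl(\binom m2-t\biggr). \]
In particular, $\ord_2F(G)\geq m(m-1)/4-r+1$.
\end{theorem}

\begin{theorem}\label{B}
Suppose $G$ has $v$ vertices and $3k$ edges.  Then
\[ \ord_2T(G)\geq\frac12\biggl(k-\frac{v^2}{8}\biggr). \]
In particular, $T(G)$ is even whenever $G$ has more than $3v^2/8$ edges.
\end{theorem}

For complete graphs these theorems give
\begin{equation}\label{complete}
\ord_2F(K_n)\geq\frac{(n-2)(n-20)}{16},\qquad
\ord_2T(K_v)\geq\frac{v(v-4)}{48}.
\end{equation}
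For $n$ even and $v\equiv1,3\pmod 6$ one has $1\leq F(K_n)\leq
n^{n^2}$ and $1\leq T(K_v)\leq v^{v^2}$, so (\ref{complete})
determines both valuations up to a logarithmic factor.  We do not
claim that the constants in (\ref{complete}) are optimal, and
(\ref{data}) suggests that they are not.

The points at which the estimates become positive, on the other hand,
are asymptotically best possible.  This settles the asymptotic size of
the smallest defining sets.  Following Gray \cite{GR}, a {\it defining
set} of a Steiner triple system is a set of its blocks that lies in no
other Steiner triple system on the same points; see \cite{DMRS} for a
survey.  Let $\delta(v)$ be the least size of a defining set of any
Steiner triple system on $v$ points.  Similarly, let $\epsilon(n)$ be
the least number of colored edges in a partial edge coloring of $K_n$
that has exactly one extension to a proper coloring with $n-1$ colors.
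\begin{theorem}\label{C}
Let $v\geq7$ satisfy $v\equiv1,3\pmod6$ and let $n\geq4$ be even.  Then
\begin{align*}
\frac{v^2-4v}{24}&\leq\delta(v)\leq\frac{v^2+26v-63}{24},\\
\frac{n^2-6n+8}{8}&\leq\epsilon(n)\leq\frac{n^2+4n-4}{8}.
\end{align*}
\end{theorem}
In each case the answer is asymptotically one quarter of the whole
structure.  The proof also shows that the largest number of edges in a
graph on $v$ vertices with exactly one triangle decomposition is
$3v^2/8+O(v)$.  Using odd primes, we obtain the same proportion for
$\lambda$-fold triple systems when $\lambda+1$ is prime
(Proposition~\ref{fold}).

The closest earlier result on regular graphs that we know is due to
Thomason \cite{TH}, who showed by a parity argument that $F(G)\neq1$
when $r\geq4$.  Both of our questions have counterparts for Latin
squares, which we do not treat here.  The divisibility question was
raised there by Alter \cite{AL}, and McKay and Wanless \cite{MW}
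obtained a linear lower bound from a group action.  Curran and van
Rees \cite{CR} constructed defining sets occupying a quarter of the
cells, and Hatami and Qian \cite{HQ} proved a quadratic lower bound,
with a small constant, from decomposition theorems for dense graphs.

All our lower bounds come from one estimate (Theorem~\ref{main}),
valid for every prime~$p$ and every integral form $f$ of degree at
least two.  It says that the Taylor coefficients of $\exp f$ are
highly divisible by $p$ when $f$ has a large singular locus
modulo~$p$.  For quadratic $f$ and $p=2$, it extends the familiar fact
that a graph whose adjacency matrix is singular modulo $2$ has an even
number of perfect matchings.  Barkley and Liu \cite{BL} found higher
powers of $2$ in this way for planar graphs, and Diwan \cite{DI} used
matrix rank to bound defining sets of perfect matchings.  The
principle that bad singularities force coefficients of powers of $f$
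to vanish modulo $p$ goes back to Fedder \cite{FE}.  The use of such a
codimension to prove a construction optimal follows Kopparty,
Moshkovitz, and Zuiddam \cite{KMZ}, who did this for Strassen's
degeneration \cite{ST} of matrix multiplication.  The new feature here
is that we work with the divided powers $f^k/k!$ in characteristic
zero.  This yields high powers of $p$ and applies to forms, such as
the one governing triangles, that are not multilinear in separate sets
of variables.

\section{Preliminaries}

In this section, we define the numbers to be estimated and the ring in
which the estimate takes place.

Let $f\in{\bf Z}[x_1,\ldots,x_N]$ be homogeneous of degree $d\geq2$.
For $u\in{\bf N}^N$, put $|u|=u_1+\cdots+u_N$ and $u!=u_1!\cdots
u_N!$.  For $k\geq0$ and $|u|=dk$, define $c_f(u)$ by
\begin{equation}\label{cdef}
\frac{f^k}{k!}=\sum_{|u|=dk}c_f(u)\frac{x^u}{u!}.
\end{equation}

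Suppose $\mathcal H$ is a family of $d$-element subsets of
$\{1,\ldots,N\}$ and $f=\sum_{B\in\mathcal H}\prod_{i\in B}x_i$.  The
multinomial theorem gives
\begin{equation}\label{count}
c_f(u)=\sum_{(m_B)}\frac{u!}{\prod_Bm_B!},
\end{equation}
where the sum is over all families of nonnegative integers
$(m_B)_{B\in\mathcal H}$ such that $\sum_{B\ni i}m_B=u_i$ for every
$i$.  In particular, if $u$ is the characteristic vector of a set $U$,
then $c_f(u)$ is the number of partitions of $U$ into members of
$\mathcal H$.

Fix a prime $p$ and let ${\bf F}$ be an algebraic closure of ${\bf
F}_p$.  The {\it singular locus} of $f$ modulo $p$ is
\[ \Sigma=\biggl\{a\in{\bf F}^N\biggm|
f(a)=\frac{\partial f}{\partial x_1}(a)=\cdots=
\frac{\partial f}{\partial x_N}(a)=0\biggr\}. \]
It contains the origin.  We set
\[ s_p(f)=N-\dim\Sigma. \]

Let $W$ be the ring of Witt vectors of ${\bf F}$, a discrete valuation
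ring of characteristic zero with maximal ideal $pW$ and residue field
${\bf F}$.  Put $R=W[[x_1,\ldots,x_N]]$ and let $J\subseteq R$ be the
ideal of series with zero constant term.  Define
\[ \Gamma=\biggl\{\sum_{u\in{\bf N}^N}A_u\frac{x^u}{u!}\biggm|
A_u\in W\text{ for all $u$}\biggr\}. \]
Thus $\Gamma$ consists of the formal series over $W[1/p]$ whose
partial derivatives of all orders have constant term in $W$.  By the
Leibniz rule it is a ring, and it contains~$R$.
\begin{lemma}\label{pd}
If $y\in J$ and $e\geq0$, then $y^e/e!\in\Gamma$.
\end{lemma}

{\it Proof}.  A series lies in $\Gamma$ if its constant term lies in
$W$ and its first partial derivatives lie in $\Gamma$.  For $e\geq1$
the series $y^e/e!$ has constant term zero, and
\[ \frac{\partial}{\partial x_i}\biggl(\frac{y^e}{e!}\biggr)=
\frac{y^{e-1}}{(e-1)!}\,\frac{\partial y}{\partial x_i}. \]
The lemma follows by induction on $e$.

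\section{$p$-adic estimates}

We keep the notation of section 2 and write $s=s_p(f)$.  Translating
the variables does not change the leading form of $f$.  We may
therefore compute $c_f(u)$ by expanding $f$ at any point, and we
choose a general point of the singular locus.
\begin{lemma}\label{local}
There exist $a\in W^N$, series $y_0,y_1,\ldots,y_s\in J$, and series
$h_{ij}\in R$ such that
\begin{equation}\label{expansion}
f(a+x)-f(a)=py_0+\sum_{1\leq i\leq j\leq s}h_{ij}y_iy_j.
\end{equation}
\end{lemma}

{\it Proof}.  Let $Z$ be an irreducible component of $\Sigma$ of
dimension $N-s$, with its reduced structure, and let $\bar a$ be a
smooth point of $Z$.  By translation, identify the completed local ring
of ${\bf F}^N$ at $\bar a$ with ${\bf F}[[x_1,\ldots,x_N]]$.  This
ring has a regular system of parameters $\bar y_1,\ldots,\bar y_N$
such that the ideal of $Z$ is $I=(\bar y_1,\ldots,\bar y_s)$.  Put
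$\bar g=f(\bar a+x)$.  Since $Z\subseteq\Sigma$, the series $\bar g$
and all $\partial\bar g/\partial x_j$ lie in $I$.  By the chain rule,
so do all $\partial\bar g/\partial\bar y_i$.  Write $\bar
g=\sum_{i=1}^s\bar h_i\bar y_i$.  Then
\[ \bar h_i\equiv\frac{\partial\bar g}{\partial\bar y_i}\equiv0\pmod I
\qquad\text{for $i=1,\ldots,s$,} \]
hence $\bar g\in I^2$, say $\bar g=\sum_{1\leq i\leq j\leq s}\bar
h_{ij}\bar y_i\bar y_j$.

Lift $\bar a$ to $a\in W^N$, the $\bar y_i$ to $y_i\in J$, and the
$\bar h_{ij}$ to $h_{ij}\in R$.  Since $f(a)\in pW$, the series
\[ f(a+x)-f(a)-\sum_{1\leq i\leq j\leq s}h_{ij}y_iy_j \]
vanishes modulo $p$.  Its constant term is zero, so it lies in $pJ$.
This proves the lemma.

\begin{theorem}\label{main}
Let $f\in{\bf Z}[x_1,\ldots,x_N]$ be homogeneous of degree $d\geq2$
and let $|u|=dk$.  Then for every prime $p$,
\[ \ord_pc_f(u)\geq\frac{2k-(p-1)s_p(f)}{2p}. \]
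\end{theorem}

{\it Proof}.  Let $g=f(a+x)-f(a)$, with $a$ as in Lemma~\ref{local}.
Then $g-f$ has degree less than $d$, so $c_f(u)$ is also the
coefficient of $x^u/u!$ in $g^k/k!$.  By (\ref{expansion}) and the
multinomial theorem,
\begin{equation}\label{multi}
\frac{g^k}{k!}=\sum\frac{(py_0)^l}{l!}\prod_{1\leq i\leq j\leq s}
\frac{(h_{ij}y_iy_j)^{m_{ij}}}{m_{ij}!},
\end{equation}
where the sum is over all nonnegative integers $l$, $m_{ij}$ with
$l+\sum_{i\leq j}m_{ij}=k$.

Consider one term of this sum.  Put $m_{ji}=m_{ij}$ and
\[ e_i=2m_{ii}+\sum_{j\neq i}m_{ij}, \]
so that $e_1+\cdots+e_s=2(k-l)$.  The term equals
\[ C\cdot\frac{y_0^l}{l!}\prod_{i=1}^s\frac{y_i^{e_i}}{e_i!}
\prod_{i\leq j}h_{ij}^{m_{ij}},\qquad\text{where}\quad
C=\frac{p^l\prod_{i=1}^se_i!}{\prod_{i\leq j}m_{ij}!}. \]
By Lemma~\ref{pd} it lies in $C\Gamma$.  Since multinomial
coefficients are integers, $e_i!$ is divisible by
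$(m_{ii}!)^2\prod_{j\neq i}m_{ij}!$.  Multiplying over $i$, we see
that $\prod_ie_i!$ is divisible by the square of $\prod_{i\leq
j}m_{ij}!$.  Hence
\[ \ord_pC\geq l+\frac12\sum_{i=1}^s\ord_pe_i!. \]
For every $e\geq0$ we have $\ord_pe!\geq\lfloor
e/p\rfloor\geq(e-p+1)/p$.  Therefore
\[ \ord_pC\geq l+\frac{2(k-l)-(p-1)s}{2p}\geq\frac{2k-(p-1)s}{2p}. \]
The coefficient of $x^u/u!$ in each term of (\ref{multi}) thus
satisfies the asserted estimate, and so does their sum.

\medskip
The estimate cannot be improved in general.  For
$f=x_1x_2+\cdots+x_{2n-1}x_{2n}$ and $u=(2p-1,\ldots,2p-1)$ one has
$s=2n$, $k=n(2p-1)$, and $c_f(u)=((2p-1)!)^n$, so both sides equal $n$.

When $p=2$ and $c_f(u)\neq0$, the theorem says that the even integer
$2k-4\ord_2c_f(u)$ is at most $s$.  This gives the following.
\begin{corollary}\label{two}
Under the hypothesis of Theorem~$\ref{main}$,
\[ \ord_2c_f(u)\geq\frac12\biggl(k-
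\biggl\lfloor\frac{s_2(f)}2\biggr\rfloor\biggr). \]
\end{corollary}

\section{Singular loci}

We apply these estimates to two cubic forms.  In both cases the
singular points come from totally isotropic subspaces.  For $m\leq l$,
let $X_{m,l}$ be the set of $m\times l$ matrices $M$ over an
algebraically closed field such that $MM^{\rm T}=-I_m$.  It contains
$\sqrt{-1}\,(I_m\ \ 0)$ and is defined by $\binom{m+1}2$ equations, hence
\begin{equation}\label{orth}
\dim X_{m,l}\geq ml-\binom{m+1}2.
\end{equation}
For $M\in X_{m,l}$, the $m\times(m+l)$ matrix $P_M=(I_m\ \ M)$
satisfies $P_MP_M^{\rm T}=0$.

Let $G$ be a $2m$-regular graph on $n$ vertices, $m\geq1$.  It has
$nm$ edges, and $n>2m$.  Introduce a variable $z_e$ for each edge $e$
and a variable $b_{ic}$ for each vertex $i$ and each
$c\in\{1,\ldots,2m\}$.  Define
\begin{equation}\label{fG}
f_G=\sum_ez_eg_e,\qquad\text{where}\quad
g_e=\sum_{c=1}^{2m}b_{ic}b_{jc}\quad\text{for $e=\{i,j\}$.}
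\end{equation}
\begin{proposition}\label{singG}
We have $s_2(f_G)\leq2\bigl(nm-\binom m2\bigr)$.
\end{proposition}

{\it Proof}.  Regard $b=(b_{ic})$ as an $n\times2m$ matrix over ${\bf
F}$, so that the $g_e$ are among the entries of $bb^{\rm T}$.  If $Y$
is an $n\times m$ matrix of rank $m$ and $M\in X_{m,m}$, then
$b=YP_M=(Y\ \ YM)$ satisfies $bb^{\rm T}=0$.  The matrix $b$
determines $Y$ and $M$.  By (\ref{orth}), the $g_e$ therefore all
vanish on some irreducible variety $V\subseteq{\bf F}^{2nm}$ of codimension
\[ \kappa\leq nm-\binom m2. \]
At a smooth point $b$ of $V$, the differentials $dg_e(b)$ vanish on
the tangent space of $V$, so they span a space of dimension at most
$\kappa$.  The vectors $z$ with $\sum_ez_e\,dg_e(b)=0$ thus form a
subspace of codimension at most $\kappa$.  Each such pair $(z,b)$ is a
singular point of $f_G$, hence $s_2(f_G)\leq2\kappa$.

\medskip
Now let $v\geq3$, introduce a variable $x_{ij}=x_{ji}$ for each edge
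of $K_v$, and define
\begin{equation}\label{fv}
f_v=\sum_{1\leq i<j<l\leq v}x_{ij}x_{jl}x_{il}.
\end{equation}
If $A$ is the symmetric matrix with entries $x_{ij}$ off the diagonal
and zeros on the diagonal, then
\begin{equation}\label{grad}
\frac{\partial f_v}{\partial x_{ij}}=(A^2)_{ij}.
\end{equation}
\begin{proposition}\label{singv}
The form $f_v$ satisfies \\
$(1)$ $\lfloor s_2(f_v)/2\rfloor\leq v^2/8$, \\
$(2)$ $s_p(f_v)\leq(v+1)^2/4$ for every prime $p$.
\end{proposition}

{\it Proof}.  In any characteristic other than $3$, equation
(\ref{grad}) and the Euler relation show that every symmetric matrix
$A$ with zero diagonal and $A^2=0$ is a singular point of $f_v$.

Suppose first that $p=2$.  The symmetric matrices with zero diagonal
are then the alternating matrices.  Put $m=2\lfloor v/4\rfloor$.
Since $m$ is even, the invertible alternating $m\times m$ matrices $B$
form a variety of dimension $\binom m2$.  For such $B$ and for $M\in
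X_{m,v-m}$, the matrix
\begin{equation}\label{param}
A=P_M^{\rm T}BP_M=\begin{bmatrix}B&BM\\ M^{\rm T}B&M^{\rm T}BM\end{bmatrix}
\end{equation}
is alternating, has square zero, and determines $B$ and $M$.  (When
$m=0$, take $A=0$.)  By (\ref{orth}), the singular locus has dimension
at least
\[ \binom m2+m(v-m)-\binom{m+1}2=m(v-1-m). \]
Hence
\[ s_2(f_v)\leq\binom v2-m(v-1-m)=\frac{v^2-1}4+
\biggl(m-\frac{v-1}2\biggr)^2. \]
The right-hand side is at most $v^2/4$ unless $v\equiv3\pmod4$.  In
that case it is the odd integer $(v^2+3)/4$, so $\lfloor
s_2(f_v)/2\rfloor\leq(v^2-1)/8$.  This proves (1).

For (2) we work first over ${\bf C}$.  Take $m=\lfloor v/2\rfloor$ and
let $B$ in (\ref{param}) run over the invertible symmetric matrices.
The same count shows that the symmetric matrices of square zero form a
cone of dimension at least $m(v-m)\geq(v^2-1)/4$.  Setting the diagonal
equal to zero lowers the dimension of a cone by at most $v$.  The
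complex singular locus of $f_v$ therefore has codimension at most
\[ \binom v2+v-\frac{v^2-1}4=\frac{(v+1)^2}4. \]
This locus is defined by homogeneous equations over ${\bf Z}$, so its
dimension does not decrease on reduction modulo $p$.  This proves (2).

\section{Proofs of Theorems \ref{A} and \ref{B}}

We begin with Theorem~\ref{A}.  We may assume that $m\geq1$ and that
no two adjacent edges have been assigned the same color, since
otherwise the estimate for $E$ is trivial.

Suppose $r=2m$ and let $n$ be the number of vertices of $G$.  Let $U$
consist of the variables $z_e$ for which $e$ is uncolored and the
variables $b_{ic}$ for which no colored edge at $i$ has color $c$.
Then $U$ has $3k$ elements, where $k=nm-t$.  By (\ref{fG}), the
monomials of $f_G$ are the products $z_eb_{ic}b_{jc}$ with
$e=\{i,j\}$.  A partition of $U$ into triples $\{z_e,b_{ic},b_{jc}\}$
is an assignment of one color to each uncolored edge such that every
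color missing at a vertex is used there exactly once.  By
(\ref{count}), we have $E=c_{f_G}(u)$, where $u$ is the characteristic
vector of $U$.  Corollary~\ref{two} and Proposition~\ref{singG} give
\[ \ord_2E\geq\frac12\biggl((nm-t)-\biggl(nm-\binom m2\biggr)\biggr)
=\frac12\biggl(\binom m2-t\biggr). \]

Suppose $r=2m+1$.  Group the extensions according to the perfect
matching $L$ formed by the edges of color $r$.  For each $L$ that
occurs, the extensions in its group are the extensions of a partial
coloring, with at most $t$ colored edges, of the $2m$-regular graph
$G-L$.  The size of each group satisfies the estimate, hence so
does~$E$.

Finally, when $t=0$ we have $E=r!\,F(G)$ and $\ord_2r!\leq r-1$.  This
completes the proof of Theorem~\ref{A}.

For Theorem~\ref{B}, we may assume $v\geq3$.  Regard $G$ as a subgraph
of $K_v$ and let $u$ be the characteristic vector of its edge set.
Then $T(G)=c_{f_v}(u)$ by (\ref{count}) and (\ref{fv}), and the theorem
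follows from Corollary~\ref{two} and Proposition~\ref{singv}(1).

\section{Proof of Theorem \ref{C}}

Suppose a Steiner triple system on $v$ points has a defining set of
$t$ blocks.  The pairs not covered by these blocks form a graph $G$
with $T(G)=1$ and $3k$ edges, where $k=v(v-1)/6-t$.  Theorem~\ref{B}
gives $k\leq v^2/8$, that is, $t\geq(v^2-4v)/24$.  Likewise,
Theorem~\ref{A} with $G=K_n$ and $E=1$ gives
\[ \epsilon(n)\geq\binom{(n-2)/2}{2}=\frac{n^2-6n+8}8. \]

It remains to prove the upper bounds.  The constructions are analogues
of the one in \cite{CR}, and we prove uniqueness by the sum of squares
device used by Strassen \cite{ST}.  For $h\geq2$, let $\mathcal T_h$
be the set of all triples of distinct nonzero integers in $[-h,h]$
with sum zero.  A pair lies in at most one such triple.  Let $G_h$ be
the graph on the $2h$ nonzero integers in $[-h,h]$ whose edges are the
pairs that lie in one.
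\begin{lemma}\label{unique}
The set $\mathcal T_h$ has at least $h(h-2)/2$ elements and is the only
triangle decomposition of $G_h$.
\end{lemma}

{\it Proof}.  There are $3h^2+3h+1$ ordered triples of integers in
$[-h,h]$ with sum zero.  Of these, $6h+1$ have a zero entry, and at
most $3h$ of the others have two equal entries.  This leaves at least
$3h^2-6h$, which gives the first assertion.

Give the edge $\{x,y\}$ the weight $(x^2+y^2)/2+2xy$.  The edges of a
triangle $\{x,y,z\}$ then have total weight $(x+y+z)^2$.  The
decomposition $\mathcal T_h$ shows that $G_h$ has total weight zero.
Every triangle in any decomposition of $G_h$ must therefore have sum
zero, which gives the second assertion.

\medskip
Together with Theorem~\ref{B}, the lemma proves the statement about
uniquely decomposable graphs made in the introduction.

We embed $\mathcal T_h$ in a Steiner triple system by a construction
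of Wilson (see \cite{CRo}).  Put $h=(v-3)/2$, so that $2h+1=v-2$ is
prime to $6$, and let $X$ be the set of nonzero residues modulo
$2h+1$.  A pair of elements of $X$ lies in exactly one triple of
distinct elements of $X$ with sum zero, unless it has the form
$\{x,-x\}$ or $\{x,-2x\}$, in which case it lies in none.  These
exceptional pairs form a cubic graph $Q$, since $x$, $-x$, $-2x$, and
$-x/2$ are distinct for $x\in X$.

An orbit $O\subseteq X$ of multiplication by $-2$ spans a cycle of
$Q$.  If $-O=O$, this is a Hamiltonian cycle of its component.  If
$-O\neq O$, the component is a prism with vertex set $O\cup(-O)$,
which is also Hamiltonian.  Each component, being cubic, has an even
number of vertices.  We may therefore color the edges of its
Hamiltonian cycle alternately $1$ and $2$ and give the remaining edges
the color $3$.  This is a proper edge coloring of $Q$.

Adjoin three points $\infty_1,\infty_2,\infty_3$ to $X$.  Take as
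blocks the triples of distinct elements of $X$ with sum zero, the
triples $\{x,y,\infty_c\}$ for which $\{x,y\}$ is an edge of $Q$ of
color~$c$, and $\{\infty_1,\infty_2,\infty_3\}$.  This is a Steiner
triple system on $v$ points.  If we represent residues by integers in
$[-h,h]$, it contains $\mathcal T_h$.  By Lemma~\ref{unique} its other
blocks form a defining set, hence
\[ \delta(v)\leq\frac{v(v-1)}6-\frac{(v-3)(v-7)}8=\frac{v^2+26v-63}{24}. \]

For $\epsilon(n)$, put $h=(n-2)/2$.  Take as vertices of $K_n$ the
integers in $[-h,h]$ together with a point $\infty$, and as colors the
integers in $[-h,h]$.  Color the edge $\{x,y\}$ with $-x-y$ and the
edge $\{x,\infty\}$ with $-2x$, both reduced modulo $2h+1$.  This
coloring is proper.  Let $D$ be the set of edges $\{x,y\}$ not
containing $\infty$ for which $|x+y|\leq h$, and erase their colors.
The number of edges that remain colored is
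\[ 2h+1+2\lfloor h^2/4\rfloor\leq\frac{n^2+4n-4}8. \]
Let $c$ be any extension of the resulting partial coloring, and let
$C_x$ be the set of colors that $c$ uses on the edges of $D$ at $x$.
Then
\[ \sum_{\{x,y\}\in D}\bigl(x+y+c(\{x,y\})\bigr)^2=
\sum_{\{x,y\}\in D}(x+y)^2+\sum_{x=-h}^h\sum_{\gamma\in C_x}
\biggl(2x\gamma+\frac{\gamma^2}2\biggr). \]
The set $C_x$ consists of the colors missing at $x$ in the partial
coloring, so the right-hand side does not depend on $c$.  The
left-hand side is zero for the original coloring.  Hence
$c(\{x,y\})=-x-y$ on $D$, and the extension is unique.  This completes
the proof of Theorem~\ref{C}.

We close with an application of Theorem~\ref{main} at odd primes.  A
{\it $\lambda$-fold triple system} is a multiset of triples covering
every pair of points exactly $\lambda$ times.  Its defining sets are
the submultisets that lie in no other such system on the same points.
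\begin{proposition}\label{fold}
Suppose $\lambda+1$ is prime.  Every defining set of a $\lambda$-fold
triple system on $v\geq3$ points has at least $\lambda(v^2-10v-3)/24$
blocks.  If $v\geq7$ and $v\equiv1,3\pmod6$, some such system has a
defining set with at most $\lambda(v^2+26v-63)/24$ blocks.
\end{proposition}

{\it Proof}.  Put $p=\lambda+1$.  Suppose $k$ blocks lie outside a
defining set, and let $u_{ij}$ be the number of them that contain
$\{i,j\}$.  The sum (\ref{count}) for $c_{f_v}(u)$ then has exactly one
term.  All the $u_{ij}$ and $m_B$ are less than $p$, so this term is a
$p$-adic unit.  Theorem~\ref{main} and Proposition~\ref{singv}(2) give
$k\leq\lambda(v+1)^2/8$.  Subtracting from the total number of blocks,
$\lambda v(v-1)/6$, proves the first assertion.

For the second, take $\lambda$ copies of the Steiner triple system and
of the defining set constructed above.  The weight argument of
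Lemma~\ref{unique} shows that every block of a completion outside the
defining set has sum zero, so the completion is unique.

\end{document}
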